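\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\mixed}{L^p_{\mathrm{rad}}L^2_{\mathrm{ang}}(\R^n)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Holomorphic weights and Bessel's equation:\\ a short proof for the disc multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the disc multiplier is bounded on $\mixed$, $n\ge2$, exactly when $2n/(n+1)<p<2n/(n-1)$. It uses no maximal functions, $A_p$ theory or stationary phase estimates near the turning point.
\end{abstract}

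\section{Introduction}

The Bochner--Riesz problem asks for which $p$ the Fourier multiplier $(1-|\xi|^2)_+^\delta$, $\delta>0$, is bounded on $L^p(\R^n)$. Carleson and Sj\"olin \cite{CS} solved it in the plane, and a solution for $n=3$ was recently announced \cite{OA}.

At $\delta=0$ one meets the disc multiplier
\[
\widehat{Tf}=\chi_B\widehat f,\qquad \widehat f(\xi)=\int_{\R^n}e^{-2\pi ix\cdot\xi}f(x)\,dx,
\]
where $B$ is the unit ball and $n\ge2$. Herz \cite{He} showed that $T$ is bounded on the radial functions of $L^p$ when $2n/(n+1)<p<2n/(n-1)$. On the whole of $L^p$ it is unbounded unless $p=2$, by Fefferman's theorem \cite{Fe}.

Herz's range is restored if the angular variable is measured in $L^2$. Let $\sigma$ be surface measure, and let $\mixed$ be the space with norm
\[
\|f\|_{p,2}=\bigg(\int_0^\infty\Big(\int_{S^{n-1}}|f(r\theta)|^2\,d\sigma(\theta)\Big)^{p/2}r^{n-1}\,dr\bigg)^{1/p}.
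\]
C\'ordoba \cite{Co89} and Mockenhaupt \cite{Mo} proved independently that
\[
T\text{ is bounded on }\mixed\quad\Longleftrightarrow\quad\frac{2n}{n+1}<p<\frac{2n}{n-1}.
\]
Weighted forms are due to Carbery, Romera and Soria \cite{CRS} and to Duoandikoetxea, Moyua, Oruetxebarria and Seijo \cite{DMOS}. C\'ordoba later reworked his proof \cite{Co13}, and \cite{GP} contains a recent summary of the method.

That method expands in spherical harmonics and writes each component of $T$ in terms of Hilbert transforms and Bessel functions $J_\nu$. Two difficulties remain. One needs bounds for $J_\nu$ and $J_\nu'$ that are uniform in $\nu$, also in the transition region $|r-\nu|\lesssim\nu^{1/3}$. One must then sum over the harmonics, which is done with maximal functions and Muckenhoupt weights. We keep the reduction and replace both of these steps.

For the first, we centre the estimate at the first maximum of $J_\nu$ instead of the turning point. Two monotone quantities then give a single inequality for $J_\nu$ and $J_\nu'$, valid on the whole half-line and for all $\nu\ge0$ (Lemma~\ref{bessel}). The position of the maximum is never estimated, the scale $\nu^{1/3}$ does not appear, and the kernel is not cut into pieces.

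For the second, we use only weights $|F(|x|^2)|$, where $F$ is holomorphic in the upper half-plane and takes values in a sector. The weighted inequality for the Hilbert transform is then a consequence of Cauchy's theorem, and multiplying weights amounts to adding angles. The range of $p$ is the condition that three angles add up to less than $\pi/2$.

Apart from basic properties of Cauchy integrals, three classical facts are used without proof. They are M.~Riesz's theorem that the scalar Hilbert transform is bounded on $L^s(\R)$ for $1<s<\infty$, the formula \eqref{hecke} for the Fourier transform of a spherical harmonic, and the asymptotics
\begin{equation}\label{asym}
J_\nu(r)=\sqrt{\frac{2}{\pi r}}\,\cos\Big(r-\frac{\nu\pi}{2}-\frac\pi4\Big)+O_\nu(r^{-3/2}),\qquad r\to\infty,
\end{equation}
for each \emph{fixed} $\nu$ \cite[\S7.21]{Wa}.

Several ideas are borrowed. Lemma~\ref{hs} is the easy half of the Helson--Szeg\H{o} theorem \cite{HS}. Lemma~\ref{major} is a holomorphic substitute for the majorant $(Mg^s)^{1/s}$ of C\'ordoba and Fefferman \cite{CF}, and it enters through the same duality argument as in \cite{Co13}. Absorbing the size of the special functions into the weight goes back to Pollard \cite{Po}. To our recollection it is also the strategy of \cite{Mo} and \cite{DMOS}, there with $A_2$ weights, and we regard these as the closest earlier work. The inequality in the appendix is Watson's, and it is proved there by Sonin's method, much as in Krasikov \cite{Kr}. What we contribute is the argument for Lemma~\ref{bessel} and the observation that holomorphic weights suffice for the sharp range.

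We write $A\lesssim B$ for $A\le CB$. The constant may depend on $n$ and on the exponents, but not on $\nu$ or on the functions and weights involved.

\section{The Hilbert transform with holomorphic weights}

Let $\Pi=\{\im z>0\}$. For $g\in C^1_c(\R)$ put
\[
Hg(u)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(v)}{u-v}\,dv,\qquad
\Cau g(z)=\frac i\pi\int_\R\frac{g(v)}{z-v}\,dv\quad(z\in\Pi).
\]
The function $\Cau g$ is holomorphic in $\Pi$, is $O\big((1+|z|)^{-1}\big)$, and extends continuously to $\overline\Pi$ with boundary values $g+iHg$. For real $g$, its real part is the Poisson integral of $g$.

For $0\le\alpha<1$, let $\F_\alpha$ be the class of functions $F$, holomorphic in $\Pi$ and continuous on $\overline\Pi\setminus\{0\}$, such that
\[
|\arg F(z)|\le\frac{\alpha\pi}{2},\qquad F(z)=O\big(|z|^\alpha+|z|^{-\alpha}\big).
\]
The value $0$ is allowed, and the constant in the growth condition will enter no estimate. If $\alpha+\beta<1$, then $\F_\alpha\cdot\F_\beta\subset\F_{\alpha+\beta}$. Our examples are principal powers of functions with nonnegative real part: for $0<\alpha<1$, the class $\F_\alpha$ contains
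\[
\Big(\frac{z-\zeta}{i}\Big)^{\pm\alpha}\quad(\im\zeta<0\text{ or }\zeta=0),
\qquad (\Cau h)^\alpha\quad\big(0\le h\in C^1_c(\R)\big).
\]

\begin{lemma}\label{hs}
If $F\in\F_\alpha$ and $g\in C_c^1(\R)$, then
\[
\int_\R|Hg|^2|F|\,du\le\frac{9}{\cos^2(\alpha\pi/2)}\int_\R|g|^2|F|\,du.
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is real. The function $(\Cau g)^2F$ is $O(|z|^{\alpha-2})$ at infinity and $O(|z|^{-\alpha})$ at the origin. Cauchy's theorem on half-annuli therefore gives $\int_\R(g+iHg)^2F=0$, that is,
\[
\int_\R(Hg)^2F=\int_\R g^2F+2i\int_\R g\,(Hg)\,F.
\]
Let $X^2=\int(Hg)^2|F|$ and $Y^2=\int g^2|F|$, which are both finite, and let $c=\cos(\alpha\pi/2)$. Since $\re F\ge c|F|$, taking real parts and using Cauchy--Schwarz yields $cX^2\le Y^2+2XY$. Hence $X\le3Y/c$.
\end{proof}

The next lemma shows that these weights are numerous enough.

\begin{lemma}\label{major}
Let $n<q<\infty$. There is an $\alpha<1/2$ with the following property. For every nonnegative $w\in C^1_c(0,\infty)$ there is an $F\in\F_\alpha$ such that $w\le|F|$ on $(0,\infty)$ and
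\[
\int_0^\infty|F(u)|^q\,u^{n/2-1}\,du\lesssim\int_0^\infty w(u)^q\,u^{n/2-1}\,du.
\]
\end{lemma}

\begin{proof}
Put $\beta=(n-2)/(2q)$. Since $\beta+1/q=n/(2q)<1/2$, we can fix $\gamma>1/q$ with $\alpha=\beta+\gamma<1/2$. The function $h=(u^\beta w)^{1/\gamma}$, extended by zero, is in $C^1_c(\R)$ because $1/\gamma>1$. Set
\[
F=(z/i)^{-\beta}(\Cau h)^\gamma\in\F_\alpha.
\]
For $u>0$ we have $|F|=u^{-\beta}|h+iHh|^\gamma\ge u^{-\beta}h^\gamma=w$. As $\gamma q>1$, M.~Riesz's theorem gives
\[
\int_0^\infty|F|^qu^{\beta q}\,du=\int_0^\infty|h+iHh|^{\gamma q}\,du\lesssim\int_0^\infty h^{\gamma q}\,du=\int_0^\infty w^qu^{\beta q}\,du,
\]
and $\beta q=n/2-1$.
\end{proof}

\section{The disc multiplier in mixed norms}

\begin{theorem}[C\'ordoba, Mockenhaupt]\label{disc}
Let $n\ge2$ and $1\le p\le\infty$. The inequality $\|Tf\|_{p,2}\lesssim\|f\|_{p,2}$ holds for all Schwartz functions $f$ if and only if $2n/(n+1)<p<2n/(n-1)$.
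\end{theorem}

Since $T$ is self-adjoint, the inequalities for $p$ and for its conjugate exponent are equivalent. Necessity is the usual computation. If $f$ is a Schwartz function with $\widehat f=1$ on $B$, then $Tf(x)=|x|^{-n/2}J_{n/2}(2\pi|x|)$. By \eqref{asym}, this has finite norm only when $p>2n/(n+1)$. Duality then excludes $p\ge2n/(n-1)$.

For sufficiency we first separate variables. Write $T_D$ for the multiplier with symbol $\chi_D$, and let $B_0$ be the ball of radius $1/(2\pi)$ about the origin. Fix a spherical harmonic $Y$ of degree $k$, and set
\[
\nu=k+\frac n2-1\ge0,\qquad \phi(u)=J_\nu(\sqrt u),\qquad\psi(u)=\sqrt u\,J_\nu'(\sqrt u),\qquad Q(u)=u-\nu^2.
\]
Bessel's equation becomes
\begin{equation}\label{ode}
2u\,\phi'=\psi,\qquad 2u\,\psi'=-Q\phi\qquad(u>0).
\end{equation}
By the power series of $J_\nu$, the function $\phi$ is bounded near $0$, and both $\psi$ and $Q\phi^2$ tend to $0$ there.

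If $f(r\theta)=r^{1-n/2}g(r^2)Y(\theta)$ belongs to $L^1\cap L^2$, then \cite[Ch.~IV, Theorem~3.10]{SW}
\begin{equation}\label{hecke}
\widehat f(t\theta)=\pi i^{-k}\,t^{1-n/2}\,Y(\theta)\int_0^\infty g(v)\,\phi(4\pi^2t^2v)\,dv.
\end{equation}
The inverse transform is given by the same formula with $i^k$ in place of $i^{-k}$. Take $g\in C_c^\infty(0,\infty)$ and apply both formulas. This gives $T_{B_0}f(r\theta)=r^{1-n/2}(S_\nu g)(r^2)Y(\theta)$, where
\[
S_\nu g(u)=\frac14\int_0^\infty g(v)\int_0^1\phi(\lambda u)\phi(\lambda v)\,d\lambda\,dv.
\]
The inner integral is Lommel's. By \eqref{ode},
\[
\frac{d}{d\lambda}\big[\phi(\lambda u)\psi(\lambda v)-\psi(\lambda u)\phi(\lambda v)\big]=\frac{u-v}{2}\,\phi(\lambda u)\phi(\lambda v),
\]
and the bracket vanishes as $\lambda\to0$. Consequently
\begin{equation}\label{lommel}
S_\nu g=\frac\pi2\big[\phi\,H(\psi g)-\psi\,H(\phi g)\big]\qquad\text{on }(0,\infty).
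\end{equation}

To estimate $\phi$ and $\psi$ we start from Watson's inequality
\begin{equation}\label{watson}
\phi^2\le Q^{-1/2}\qquad\text{for }u>\nu^2,
\end{equation}
whose short proof is given in the appendix.

\begin{lemma}\label{bessel}
For each $\nu\ge0$ there is a point $\zeta$, with $\im\zeta<0$ or $\zeta=0$, such that $\rho(u)=|u-\zeta|^{1/2}$ satisfies
\[
\rho\,\phi^2+\rho^{-1}\psi^2\le3\qquad\text{for all }u>0.
\]
\end{lemma}

\begin{proof}
Let $E=\psi^2+Q\phi^2$. Then $E(0)=0$, and $E'=\phi^2$ by \eqref{ode}. In particular $E>0$ on $(0,\infty)$.

If $\nu>0$, let $b$ be the first positive zero of $\psi$, which exists because $J_\nu$ oscillates, and put $d=Q(b)$. Both $\phi$ and $\psi$ are positive on $(0,b)$. Since $d\,\phi(b)^2=E(b)>0$, we have $d>0$, and \eqref{watson} gives
\[
E(b)\le\sqrt d.
\]
If $\nu=0$, the same inequality holds with $b=d=0$. We claim that $m(u)=|u-b|+d$ satisfies
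\begin{equation}\label{claim}
\psi^2+m\phi^2\le2\sqrt m\qquad(u>0).
\end{equation}

For $u\ge b$ we have $m=Q$, and by \eqref{watson}
\[
\psi^2+m\phi^2=E(u)\le\sqrt d+\int_b^uQ(v)^{-1/2}\,dv=2\sqrt m-\sqrt d.
\]
For $u<b$ we have $m=2d-Q$. The function $L=\psi^2+d\phi^2$ increases on $(0,b)$, because $L'=(b-u)\phi\psi/u$ by \eqref{ode}. Hence
\[
\psi^2+m\phi^2=2L-E\le2L(b)=2E(b)\le2\sqrt d\le2\sqrt m.
\]
This proves \eqref{claim}. Now take $\zeta=b-id$. Then $\rho^2\le m\le\sqrt2\,\rho^2$, so $\psi^2+\rho^2\phi^2\le2^{5/4}\rho\le3\rho$.
\end{proof}

\begin{proposition}\label{weighted}
Let $\alpha<1/2$ and $F\in\F_\alpha$, and let $D\subset\R^n$ be any ball or half-space. Then for all $f\in L^2(\R^n)$,
\[
\int_{\R^n}|T_Df(x)|^2\,\big|F(|x|^2)\big|\,dx\lesssim\int_{\R^n}|f(x)|^2\,\big|F(|x|^2)\big|\,dx,
\]
with a constant depending only on $\alpha$.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(0,\infty)$. By \eqref{lommel}, Cauchy--Schwarz and Lemma~\ref{bessel},
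\[
|S_\nu g|^2\le\frac{3\pi^2}{4}\Big(\rho^{-1}|H(\psi g)|^2+\rho\,|H(\phi g)|^2\Big).
\]
The weights $\rho^{\pm1}|F|$ are the moduli of the functions $\big((z-\zeta)/i\big)^{\pm1/2}F$, which belong to $\F_{\alpha+1/2}$. Since $\alpha+1/2<1$, Lemma~\ref{hs} applies to both. Using Lemma~\ref{bessel} once more, we get
\begin{equation}\label{scalar}
\int_0^\infty|S_\nu g|^2|F|\,du\lesssim\int_0^\infty\big(\rho^{-1}\psi^2+\rho\,\phi^2\big)|g|^2|F|\,du\le3\int_0^\infty|g|^2|F|\,du,
\end{equation}
uniformly in $\nu$.

Let $\{Y_j\}$ be an orthonormal basis of spherical harmonics. For a finite sum $f(r\theta)=r^{1-n/2}\sum_jg_j(r^2)Y_j(\theta)$ with $g_j\in C_c^\infty(0,\infty)$, we have
\[
\int_{\R^n}|f|^2\,\big|F(|x|^2)\big|\,dx=\frac12\sum_j\int_0^\infty|g_j|^2|F|\,du.
\]
The same identity holds for $T_{B_0}f$, with $S_{\nu_j}g_j$ in place of $g_j$. Summing \eqref{scalar} proves the proposition for $D=B_0$ and such $f$. These sums are dense in $L^2\big((1+|F(|x|^2)|)\,dx\big)$, because the weight is radial and continuous away from the origin. The $L^2$ continuity of $T_{B_0}$ and Fatou's lemma extend the inequality to every $f\in L^2$.

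Any other ball is reduced to $B_0$ by a modulation, which preserves $|f|$, and a dilation, which preserves the class $\F_\alpha$. A half-space is an increasing union of balls, so Plancherel's theorem and Fatou's lemma cover that case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
By duality and Plancherel's theorem, it remains to treat $2<p<2n/(n-1)$. Define $q$ by $2/p+1/q=1$, so that $n<q<\infty$. Let $w\in C^1_c(0,\infty)$ be nonnegative with $\int_0^\infty w(r^2)^qr^{n-1}\,dr\le1$, and take $F$ from Lemma~\ref{major}. Proposition~\ref{weighted} and H\"older's inequality in the radial variable give
\begin{align*}
\int_{\R^n}|Tf|^2\,w(|x|^2)\,dx&\lesssim\int_{\R^n}|f|^2\,\big|F(|x|^2)\big|\,dx\\
&\le\|f\|_{p,2}^2\Big(\int_0^\infty|F(r^2)|^q\,r^{n-1}\,dr\Big)^{1/q}\lesssim\|f\|_{p,2}^2.
\end{align*}
The supremum of the left side over all such $w$ is $\|Tf\|_{p,2}^2$.
\end{proof}

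The three angles mentioned in the introduction can now be read off. In units of $\pi/2$, the Bessel functions contribute $1/2$, the measure $r^{n-1}dr$ contributes $(n-2)/(2q)$, and M.~Riesz's theorem requires a little more than $1/q$. The total can be kept below $1$ exactly when $q>n$.

The same argument recovers the mixed-norm form of Meyer's lemma proved in \cite{Co13}, for the directional Hilbert transforms $H_\omega f(x)=\mathrm{p.v.}\int_\R f(x-t\omega)\,dt/t$.

\begin{corollary}
Let $2n/(n+1)<p<2n/(n-1)$. For any balls or half-spaces $D_j$ and any Schwartz functions $f_j$,
\[
\Big\|\Big(\sum_j|T_{D_j}f_j|^2\Big)^{1/2}\Big\|_{p,2}\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p,2}.
\]
The same holds with $H_{\omega_j}$ in place of $T_{D_j}$, for any directions $\omega_j\in S^{n-1}$.
\end{corollary}

\begin{proof}
The function $F$ in the last proof depends only on $w$ and $q$. For $p>2$ we may therefore sum Proposition~\ref{weighted} over $j$ before applying H\"older's inequality. The other exponents follow from duality and Plancherel's theorem. Finally, $H_\omega=-i\pi(2T_D-I)$ for $D=\{\xi:\xi\cdot\omega>0\}$.
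\end{proof}

\section{Appendix: Watson's inequality}

Inequality \eqref{watson} is contained in \cite[\S13.74]{Wa}, where it comes from Nicholson's integral. The following proof needs only \eqref{asym} and \eqref{ode}.

\begin{lemma}
If $\nu\ge0$ and $u>\nu^2$, then $Q^{1/2}\phi^2\le2/\pi$.
\end{lemma}

\begin{proof}
On $(\nu^2,\infty)$ put $W=Q^{1/4}\phi$ and $\partial=2uQ^{-1/2}\,d/du$. Using \eqref{ode} twice, we find
\[
\partial W=Q^{-1/4}\psi+\tfrac12uQ^{-5/4}\phi,\qquad\partial^2W=-VW,
\]
where
\[
V=1-\frac{u}{Q^2}+\frac{5u^2}{4Q^3}=1+\frac1{4Q}+\frac{3\nu^2}{2Q^2}+\frac{5\nu^4}{4Q^3}
\]
is positive and decreasing. Thus $\Sigma=W^2+(\partial W)^2/V$ is increasing, since
\[
\partial\Sigma=(\partial W)^2\,\partial(1/V)\ge0.
\]
By \eqref{asym}, $W$ has arbitrarily large zeros, and hence critical points $u_j\to\infty$. At these points $\Sigma=W^2$. Using \eqref{asym} again, we conclude that
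\[
W(u)^2\le\Sigma(u)\le\lim_{j\to\infty}W(u_j)^2\le\frac2\pi.\qedhere
\]
\end{proof}

\end{document}
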